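# Functoriality of complete Kac–Moody groups as a coordinate projection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marquis proved that decreasing the absolute values of the entries of a generalised Cartan matrix induces a surjective, continuous and open homomorphism of the groups $\mathfrak U^{ma+}(k)$. We give a short proof on coordinate rings: in suitable coordinates over $\mathbb Z$, the homomorphism forgets some of the coordinates. The proof needs neither exponential sequences nor the integral Poincaré–Birkhoff–Witt theorem, and it works over every commutative ring.

## 1. Introduction

Let $A=(a_{ij})_{i,j\in I}$ be a generalised Cartan matrix, not necessarily symmetrisable. Let $\mathfrak n_A=\bigoplus_{\alpha\in\Delta_+(A)}\mathfrak g_\alpha$ be the positive part of its complex Kac–Moody algebra, defined with the Serre relations.

Let $H_A$ be the subring of the enveloping algebra $U(\mathfrak n_A)$ generated by the elements $e_i^{(n)}=e_i^n/n!$. It is a $\mathbb Z$-form of the bialgebra $U(\mathfrak n_A)$, graded by the root lattice. "Degree" will mean height, and each homogeneous piece $H_{A,n}$ is free of finite rank. The primitive elements of $H_A$ form the lattice $\mathfrak n_{A,\mathbb Z}=\mathfrak n_A\cap H_A$.

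For a commutative ring $k$, the Mathieu–Rousseau group $\mathfrak U_A(k)=\mathfrak U_A^{ma+}(k)$ consists of the group-like elements of $\prod_n H_{A,n}\otimes k$ with constant term $1$. A basic neighbourhood of $g$ consists of the elements that agree with $g$ in degrees less than $n$. Each closed set of roots $\Psi$ defines a subgroup $\mathfrak U_\Psi(k)$, recalled in §3.

**Theorem.** *Let $B=(b_{ij})_{i,j\in J}$ be a generalised Cartan matrix with $J\subseteq I$ and $|b_{ij}|\le |a_{ij}|$ for all $i,j\in J$. Let $k$ be a commutative ring.*

1. *Sending $e_i$ to $e_i$ for $i\in J$, and to $0$ otherwise, defines a surjective Lie algebra morphism $\pi:\mathfrak n_A\to\mathfrak n_B$.*
2. *It induces a surjective, continuous and open homomorphism $\widehat\pi:\mathfrak U_A(k)\to\mathfrak U_B(k)$. In suitable coordinates defined over $\mathbb Z$, this map is a projection $k^Z\times k^W\to k^Z$, where $k$ is discrete and products carry the product topology.*
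3. *For every closed $\Psi\subseteq\Delta_+(A)$, we have $\widehat\pi(\mathfrak U_\Psi(k))=\mathfrak U_{\Psi\cap\Delta_+(B)}(k)$.*

### Previous work

For fields, and without the assertion about coordinates, this is the main theorem of Marquis [Mar, Theorem 1], in its precise form [Mar, Theorem 3.6]. I know of no other proof.

That proof rests on Rousseau's structure theory [Rou, §2 and Proposition 3.2], which builds on work of Mathieu. Every integral root vector has an *exponential sequence*, these sequences give an integral PBW basis, and every group element is a unique infinite product of *twisted exponentials*. Marquis extends exponential sequences to the zero vector, checks that $\pi$ preserves their axioms, and lifts twisted exponentials.

Lifting them requires the equality
$$\pi(\mathfrak n_{A,\mathbb Z})=\mathfrak n_{B,\mathbb Z}.\tag{1}$$
This is left implicit in [Mar], which records surjectivity over $\mathbb C$. It is immediate from the following description of the lattice [Rou, Proposition 2.2]:

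> **(G)** For every $A$, the lattice $\mathfrak n_{A,\mathbb Z}$ is the $\mathbb Z$-span of the elements $(\operatorname{ad}e_{i_1})^{(n_1)}\cdots(\operatorname{ad}e_{i_l})^{(n_l)}e_j$.

### What is new

We replace the structure theory and the lifting argument by one application of the chain rule and the extension of a basis. Section 2 proves parts 1 and 2. Beyond textbook facts it uses only (1), which the earlier proof also needs. It also gives a section of $\widehat\pi$ as a morphism of $\mathbb Z$-schemes. Section 3 proves part 3.

Section 4 is not needed for the theorem. It shows that (G) can be dropped entirely for perfect fields, and in particular for finite fields. It also gives a second proof of (1), from the normality of Schubert varieties. For imperfect fields and general rings we rely on one of these two published results.

That the coordinate ring of $\mathfrak U_A$ is polynomial is known; see [Mat89] and [Rou, §3]. Lemma 1 is the reduced case of the Hopf–Leray–Borel theorem [MM, §7], proved by the classical method of invariant derivations. We prove both facts in full.

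## 2. Proof of parts 1 and 2

### The maps

The following construction is the standard one, also used in [Mar]. Before the Serre relations are imposed, the $e_i$ generate a free Lie algebra [Kac, Theorem 1.2]. In that setting the Serre elements $(\operatorname{ad}e_i)^{1-a_{ij}}e_j$ commute with every $f_l$. This is clear for $l\ne i,j$, and otherwise it follows from
$$[f_i,(\operatorname{ad}e_i)^me_j]=\pm m(m-1+a_{ij})(\operatorname{ad}e_i)^{m-1}e_j,\qquad [f_j,(\operatorname{ad}e_i)^me_j]=\pm a_{ji}(\operatorname{ad}e_i)^{m-1}e_i .$$
So the ideal they generate in the positive part is an ideal of the whole algebra, and likewise on the negative side. Hence $\mathfrak n_A$ is presented by the Serre relations.

The Serre relations for $B$ imply those for $A$, which proves part 1. The map $\pi$ extends to a graded bialgebra morphism $H_A\to H_B$. Applying it degree by degree defines the homomorphism $\widehat\pi$.

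Let $R_A=\bigoplus_n\operatorname{Hom}(H_{A,n},\mathbb Z)$ be the dual bialgebra, which is commutative. An element of $\prod_nH_{A,n}\otimes k$ is a linear map $R_A\to k$, and it is group-like exactly when this map is multiplicative. Thus
$$\mathfrak U_A(k)=\operatorname{Hom}_{\rm ring}(R_A,k),$$
with the topology of pointwise convergence. The map $\widehat\pi$ is composition with $\pi^*:R_B\to R_A$.

### Coordinates

Below, $R$ denotes an $\mathbb N$-graded commutative bialgebra over $\mathbb Z$ or a prime field. Its pieces are free of finite rank, and $R_0$ is the ground ring. Write $\mu$ for its coproduct and $\varepsilon$ for its counit, and put
$$R_+=\bigoplus_{n>0}R_n,\qquad \operatorname{Ind}R=R_+/R_+^2 .$$
A *coordinate system* is a family of homogeneous elements of $R_+$ whose classes form a basis of $\operatorname{Ind}R$. By induction on degree, it generates the algebra $R$.

**Lemma 1.** *If $R$ is reduced and the ground ring is a prime field, then every coordinate system $(y_m)$ is algebraically independent.*

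*Proof.* Let $\xi_m$ be the linear form that vanishes on $R_0+R_+^2$ and satisfies $\xi_m(y_l)=\delta_{ml}$. Then $\xi_m(rs)=\xi_m(r)\varepsilon(s)+\varepsilon(r)\xi_m(s)$, so
$$D_m=(\mathrm{id}\otimes\xi_m)\mu$$
is a derivation of $R$. It lowers degrees by $\deg y_m$, and
$$D_my_l=\delta_{ml}\quad\text{whenever }\deg y_l\le\deg y_m.\tag{2}$$

Suppose that $P(y)=0$ is a nonzero homogeneous relation of least degree. If some partial derivative $\partial_mP$ is a nonzero polynomial, choose such an $m$ with $\deg y_m$ maximal. The chain rule and (2) give
$$0=D_m(P(y))=(\partial_mP)(y),$$
a relation of smaller degree.

So all partial derivatives of $P$ vanish. In characteristic $0$ this is impossible. Over $\mathbb F_p$ it means that $P=Q^p$. As $R$ is reduced, $Q(y)=0$ is again a relation of smaller degree. ∎

**Lemma 2.** *The group $\operatorname{Ind}R_A$ is free, with graded dual $\mathfrak n_{A,\mathbb Z}$. The ring $R_A$ is the polynomial ring on any coordinate system.*

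*Proof.* Let $\mathbb F$ be a prime field. For a word $\mathbf i=(i_1,\dots,i_l)$ in $I$, the group-like element
$$x_{\mathbf i}(t)=\exp(t_1e_{i_1})\cdots\exp(t_le_{i_l})$$
defines a ring homomorphism $R_A\otimes\mathbb F\to\mathbb F[t_1,\dots,t_l]$, written $r\mapsto r_{\mathbf i}$. The coefficients of $r_{\mathbf i}$ are the values of $r$ on the monomials $e_{i_1}^{(n_1)}\cdots e_{i_l}^{(n_l)}$. As $\mathbf i$ varies, these monomials span $H_A$. Hence $R_A\otimes\mathbb F$ embeds in a product of polynomial rings, and is reduced.

Put $d_n=\dim_{\mathbb F}\big((\operatorname{Ind}R_A)_n\otimes\mathbb F\big)$. Since $\operatorname{Ind}$ commutes with base change, Lemma 1 gives
$$\sum_n\operatorname{rank}(H_{A,n})\,T^n=\prod_{n\ge1}(1-T^n)^{-d_n}.$$
This identity determines the $d_n$, so they do not depend on $\mathbb F$. The finitely generated groups $(\operatorname{Ind}R_A)_n$ are therefore free.

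An element of $H_A$ of positive degree annihilates $(R_A)_+^2$ exactly when it is primitive. This identifies the dual. Finally, a coordinate system generates $R_A$, and it is algebraically independent by Lemma 1 over $\mathbb Q$. ∎

### Conclusion

By (1), the map $\mathfrak n_{A,\mathbb Z}\to\mathfrak n_{B,\mathbb Z}$ is a surjection of graded free abelian groups, so it splits. Its dual $\operatorname{Ind}R_B\to\operatorname{Ind}R_A$ is thus a split injection. Consequently $\pi^*$ carries a coordinate system $Z$ of $R_B$ to part of a coordinate system $Z\sqcup W$ of $R_A$. By Lemma 2, $\pi^*$ is the inclusion of polynomial rings
$$\mathbb Z[Z]\subseteq\mathbb Z[Z\sqcup W].$$
Hence $\widehat\pi$ is the projection $k^Z\times k^W\to k^Z$, which is surjective, continuous and open. ∎

## 3. Proof of part 3

A set $\Psi\subseteq\Delta_+(A)$ is *closed* if it contains every root that is a sum of two of its elements. Let $\mathcal U(\Psi)$ be the ring generated by the subrings
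$$\mathcal U^\alpha=H_A\cap U\Big(\bigoplus_{n\ge1}\mathfrak g_{n\alpha}\Big),\qquad\alpha\in\Psi.$$
The group $\mathfrak U_\Psi(k)$ is defined like $\mathfrak U_A(k)$, with $\mathcal U(\Psi)$ in place of $H_A$.

Put $\mathfrak n_\Psi=\bigoplus_{\alpha\in\Psi}\mathfrak g_\alpha$ and $H_\Psi=H_A\cap U(\mathfrak n_\Psi)$, and let $R_\Psi$ be the graded dual of the bialgebra $H_\Psi$. We have $\mathcal U(\Psi)\subseteq H_\Psi$, because the multiples $n\alpha$ with $n\ge2$ are either all roots or all non-roots. We claim that equality holds and that $R_\Psi$ is polynomial.

Choose coordinates $y_m$ of $R_A$ that are homogeneous for the root lattice. For $x\in\mathfrak g_\alpha\cap H_A$, consider the ring homomorphism $R_A\to\mathbb Z[t]$ given by $y_m\mapsto y_m(x)t$. It is a group-like series
$$E_x(t)=1+tx+\cdots$$
whose coefficient of $t^n$ has weight $n\alpha$. Its logarithm is primitive, and so has coefficients in $\bigoplus_n\mathfrak g_{n\alpha}$. Therefore $E_x(t)$ has coefficients in $\mathcal U^\alpha$.

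Take a basis $x_1,x_2,\dots$ of $\mathfrak n_\Psi\cap H_A$ consisting of root vectors. The product $E_{x_1}(t_1)E_{x_2}(t_2)\cdots$ has coefficients in $\mathcal U(\Psi)$. It defines a graded ring homomorphism
$$\theta:R_\Psi\to\mathbb Z[t_1,t_2,\dots],\qquad\deg t_m=\deg x_m .$$
The linear part of $\theta(r)$ is $\sum_m r(x_m)t_m$. Every linear form occurs in this way, since the $x_m$ span a direct summand of $H_\Psi$. So $\theta$ is surjective. The two sides have the same graded ranks by the ordinary PBW theorem over $\mathbb C$, so $\theta$ is an isomorphism. Dually, the coefficients of the product span $H_\Psi$. This proves the claim.

Now let $\Psi'=\Psi\cap\Delta_+(B)$. This set is closed for $B$, since $\Delta_+(B)\subseteq\Delta_+(A)$ by part 1. As $\pi$ respects weights, (1) shows that $H_\Psi\to H_{\Psi'}$ is surjective on primitive elements. The concluding argument of §2 applies word for word, and shows that $\mathfrak U_\Psi(k)\to\mathfrak U_{\Psi'}(k)$ is a coordinate projection. ∎

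*The topology.* In [Mar], the basic neighbourhoods of $1$ are the groups $\mathfrak U_{\Psi(n)}(k)$, where $\Psi(n)$ is the set of roots of height at least $n$. In the coordinates $t_m$ for $\Delta_+(A)$, this subgroup is defined by $t_m=0$ for $\deg t_m<n$. It therefore consists of the elements that agree with $1$ in degrees less than $n$, as in §1.

## 4. Doing without (G)

Fix a prime $p$, and put $R=R_A\otimes\mathbb F_p$ and $S=R_B\otimes\mathbb F_p$. The map $H_A\to H_B$ is surjective, so $S$ is a graded sub-bialgebra of $R$.

**Lemma 3.** *Let $C\subseteq R$ be a graded sub-bialgebra such that $r^p\in C$ implies $r\in C$. Then $\operatorname{Ind}C\to\operatorname{Ind}R$ is injective.*

*Proof.* Assume injectivity in degrees less than $n$, and let $s\in C_n\cap R_+^2$. In degrees less than $n$, extend coordinates $z$ of $C$ to coordinates $(z,w)$ of $R$. Then $s=P(z,w)$ for a polynomial $P$. After subtracting $P(z,0)\in C_+^2$, we may assume that $s$ lies in the ideal $(w)$. We show that $s=0$.

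Use the derivations of Lemma 1. The forms $\xi_w$ vanish on $C$, so the $D_w$ annihilate $C$. As in Lemma 1, the chain rule and (2) force all $\partial_wP$ to vanish. Thus $s$ lies in the ideal generated by the $w^p$, and so does each $D_zs$. But $D_zs$ also lies in $C_{<n}\subseteq\mathbb F_p[z]$, so it is zero. By (2) again, all $\partial_zP$ vanish.

Hence $s=r^p$ with $r\in(w)$. By hypothesis $r\in C_{<n}\subseteq\mathbb F_p[z]$, so $r=0$. ∎

### Perfect fields

We prove that $\widehat\pi$ is surjective, continuous and open for a perfect field $k$, without using (1). In characteristic $0$, run the concluding argument of §2 over $\mathbb Q$, where only part 1 is needed.

In characteristic $p$, let
$$C=\{r\in R: r^q\in S\text{ for some power }q\text{ of }p\}.$$
This is a graded subalgebra. To see that it is a sub-bialgebra, let $r^q\in S$, and write $\mu(r)=\sum a_j\otimes b_j$ with both families linearly independent. Raising to the $q$-th power is $\mathbb F_p$-linear and injective. So $\sum a_j^q\otimes b_j^q\in S\otimes S$ forces $a_j^q,b_j^q\in S$.

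By Lemmas 1 and 3, $\operatorname{Hom}_{\rm ring}(R,k)\to\operatorname{Hom}_{\rm ring}(C,k)$ is a coordinate projection. Restriction $\operatorname{Hom}_{\rm ring}(C,k)\to\operatorname{Hom}_{\rm ring}(S,k)$ is a homeomorphism: its inverse extends $g$ by $r\mapsto g(r^q)^{1/q}$. The composite of the two maps is $\widehat\pi$. ∎

### A second proof of (1)

It suffices to show that $C=S$ for every $p$. Lemmas 2 and 3 then show that $\mathfrak n_{A,\mathbb Z}\to\mathfrak n_{B,\mathbb Z}$ is surjective modulo every prime, hence surjective.

We use the following results of Mathieu [Mat88, Mat89]. For $N\ge1$, let $v$ be the generator of the maximal integrable lowest weight module
$$U(\mathfrak n_B)\Big/\sum_iU(\mathfrak n_B)e_i^{N+1},$$
and put $L=H_Bv\otimes\mathbb F_p$.

> The Schubert varieties $X_\sigma\subseteq\mathbb P(L)$, indexed by the Weyl group of $B$, are normal. They form a directed family that spans $L$. If $\mathbf i$ is a reduced word for $\sigma$, then $t\mapsto[x_{\mathbf i}(t)v]$ is a birational morphism from affine space to $X_\sigma$.

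The last map is the Demazure resolution restricted to its open cell. Generation statements like (G) have been used to prove normality for loop groups; see [Fal] and [Lou]. Here we argue in the opposite direction.

Let $r\in R$ be homogeneous with $s=r^p\in S$, and take $N\ge\deg s$. Then $S_{\le N}$ is the dual of $L_{\le N}$. We can therefore choose $\sigma$ and $\mathbf i$ so that $h\mapsto h_{\mathbf i}$ is injective on $S_{\le N}$.

Let $\mathcal O\subseteq\mathbb F_p[t]$ be the coordinate ring of the affine chart of $X_\sigma$ on which the coefficient of $v$ is nonzero. It is generated by the coordinates of $x_{\mathbf i}(t)v$. Hence
$$s_{\mathbf i}\in\mathcal O\subseteq\{h_{\mathbf i}:h\in S\}.$$
The ring $\mathcal O$ is normal with fraction field $\mathbb F_p(t)$, and $r_{\mathbf i}^p=s_{\mathbf i}$. So $r_{\mathbf i}\in\mathcal O$, and $r_{\mathbf i}=h_{\mathbf i}$ for some $h\in S$, which we may take homogeneous of the same degree as $r$. Now $(h^p-s)_{\mathbf i}=0$ gives $h^p=s=r^p$. Since $R$ is reduced, $r=h\in S$. ∎
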